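\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{defin}[equation]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\NT}{\tilde{\mathcal{N}}}
\newcommand{\Ar}{\mathcal{A}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\DN}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\pk}{\mathsf{k}}
\newcommand{\Dir}{(\mathrm{D})}
\newcommand{\Reg}{(\mathrm{R})}
\newcommand{\Neu}{(\mathrm{N})}
\allowdisplaybreaks

\begin{document}

\title[Transversally almost periodic coefficients]{Solvability of the Dirichlet, Regularity and Neumann problem under a sharp almost periodicity condition in the transversal direction}
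\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L=-\Div(A\nabla\cdot)$ be a real elliptic operator on the upper half space, with coefficients that are only measurable in the tangential variables. Dahlberg, and Kenig and Shen, solved the $L^2$ boundary value problems for $L$ when $A$ is symmetric, and periodic and square Dini continuous in the transversal variable $t$. We show that the Dirichlet and Regularity problem remain solvable in some $L^p$ without symmetry. We also replace periodicity by a square Dini condition on the modulus of almost periodicity in $t$. For symmetric $A$ this condition yields $L^2$ solvability of the Dirichlet, Regularity and Neumann problem, and no weaker condition on the modulus suffices.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $\Omega:=\R^n\times(0,\infty)$ with $n\ge1$, points are written $X=(x,t)$, and $e$ is the unit vector in the $t$-direction. A measurable matrix $A$ is called \emph{$\Lambda$-elliptic} if, almost everywhere,
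\[
|A\xi|\le\Lambda|\xi|\quad\text{and}\quad\operatorname{Re}A\xi\cdot\bar\xi\ge\Lambda^{-1}|\xi|^2\qquad\text{for all }\xi\in\mathbb{C}^{n+1}.
\]
We consider $L:=-\Div(A\nabla\cdot)$ for a real, possibly nonsymmetric, $\Lambda$-elliptic $A$, together with the Dirichlet, Regularity and Neumann problem $\Dir_p$, $\Reg_p$, $\Neu_p$ (see Definition~\ref{def:BVP}).

Some hypothesis on the dependence of $A$ on $t$ is needed \cite{CFK}. If $A$ is symmetric and independent of $t$, all three problems are solvable for $p=2$ \cite{JK,KP93}. Without symmetry, Hofmann, Kenig, Mayboroda and Pipher solved $\Dir_p$ for large $p$ and $\Reg_p$ for $p$ close to $1$ \cite{HKMP1,HKMP2}. Here the exponent cannot be prescribed \cite{KKPT00}, and for $n\ge2$ the Neumann problem may fail for every $p$ \cite{Mou}.

Near the boundary, $t$-independence can be relaxed to the condition of Fabes, Jerison and Kenig \cite{FJK}: for some matrix $A_0=A_0(x)$,
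\begin{equation}\label{cond:small}
\int_0^1\frac{\eta(r)^2}{r}\,dr<\infty,\qquad \eta(r):=\|A-A_0\|_{L^\infty(\R^n\times(0,r))}.
\end{equation}
Another relaxation is Ulmer's mixed condition $\int_0^\infty\|\partial_tA(\cdot,t)\|_\infty\,dt<\infty$, under which he solved the Dirichlet and Regularity problem \cite{Ulm1,Ulm2}.

\medskip
Homogenization leads to matrices that keep oscillating as $t\to\infty$, and these results do not reach them. The basic theorem in that setting is due to Dahlberg for the Dirichlet problem and to Kenig and Shen for the other two (see \cite{KS1} for both). If $A$ is symmetric, periodic in $t$ and square Dini continuous in $t$, then $\Dir_2$, $\Reg_2$ and $\Neu_2$ are solvable. Nothing is assumed in $x$, so the theorem gives estimates for $A(X/\varepsilon)$ above every Lipschitz graph, uniformly in $\varepsilon$. The proofs rest on symmetry and on the fact that $u(X+e)-u(X)$ is again a solution. This leaves two questions. \emph{Do the Dirichlet and Regularity problem remain solvable without symmetry? Is an exact period needed?}

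To our knowledge both have remained open. The gap between the nonsymmetric $t$-independent theory and the symmetric $t$-periodic theory is recorded in the recent paper \cite{Nys}. Later work uses periodicity in all spatial variables, globally \cite{KS2,Nys} or on Whitney boxes \cite{DGMQ}, or almost periodicity in all variables with a rate \cite{She,AS,Zhu}. In these cases there is a constant homogenized matrix to compare with. In our setting there is none.

\medskip
We answer both questions. The modulus of almost periodicity of $A$ in $t$ is the nonincreasing function
\[
\rho(r):=\sup_{y\ge0}\ \inf_{y\le\tau\le y+r}\|A(\cdot+\tau e)-A\|_{L^\infty(\Omega)},
\]
and our condition is
\begin{equation}\label{cond:large}
\int_1^\infty\frac{\rho(r)^2}{r}\,dr<\infty.
\end{equation}
If $A$ has period $1$ in $t$, then $\rho$ vanishes on $[1,\infty)$.

\begin{thm}\label{thm:main}
Let $A$ be real and $\Lambda$-elliptic, and assume \eqref{cond:small} and \eqref{cond:large}.
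\begin{enumerate}
\item[(i)] There is $p_0>1$ such that $\Dir^L_{p'}$ and $\Reg^L_p$ are solvable for $1<p\le p_0$.
\item[(ii)] If $A$ is symmetric, then $\Dir^L_2$, $\Reg^L_2$ and $\Neu^L_2$ are solvable.
\end{enumerate}
The exponent $p_0$ and all constants depend on $A$ only through $\Lambda$ and square Dini majorants of $\eta$ and $\rho$.
\end{thm}

By \cite{KKPT00,Mou}, one cannot fix the exponent or include the Neumann problem in (i). A dilation and the map $(x,t)\mapsto(x,t+\psi(x))$ give the following consequence, because this map commutes with vertical translations and has a Jacobian independent of $t$.

\begin{cor}
Let $A$ be real and elliptic on $\R^{n+1}$. Assume \eqref{cond:large}, with the norm taken over $\R^{n+1}$, and $\int_0^1\sup_{|h|\le r}\|A(\cdot+he)-A\|_\infty^2\,\frac{dr}r<\infty$. Then the conclusions of Theorem~\ref{thm:main} hold for $-\Div(A(X/\varepsilon)\nabla\cdot)$ above the graph of any Lipschitz function $\psi$, uniformly in $\varepsilon>0$.
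\end{cor}

Condition \eqref{cond:large} is sharp. In particular, almost periodicity alone is not enough.

\begin{thm}\label{thm:sharp}
Let $\rho_0:[1,\infty)\to(0,1]$ be nonincreasing with $\int_1^\infty\rho_0(r)^2\frac{dr}{r}=\infty$. There is a smooth, real, symmetric, elliptic matrix $A$ on $\R^{n+1}$ which equals $I$ for $|t|\le1$, is a uniform limit of periodic matrices and satisfies $\rho\le\rho_0$, but for which neither $\Dir_p$ nor $\Reg_p$ is solvable for any $1<p<\infty$.
\end{thm}

Part (i) of Theorem~\ref{thm:main} is a case of a more general result. Put $S_k:=\R^n\times(2^{k-1},2^{k+1})$ for $k\in\mathbb{Z}$.

\begin{defin}\label{def:rec}
A real $\Lambda$-elliptic matrix $A$ on $\Omega$ is \emph{recurrent} with constant $M\ge1$ if there are real $\Lambda$-elliptic matrices $B_k$ on $\R^{n+1}$ and numbers $\rho_k\ge0$ with
\[
\sum_{k\in\mathbb{Z}}\|B_{k+1}-B_k\|_\infty+\sum_{k\in\mathbb{Z}}\rho_k^2\le M,
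\]
such that each closed interval of length $M2^k$ in $[0,\infty)$ contains a $\tau$ with
\begin{equation}\label{eq:return}
\|B_k(\cdot+\tau e)-A\|_{L^\infty(S_k)}\le\rho_k.
\end{equation}
\end{defin}

\begin{thm}\label{thm:rec}
If $A$ is recurrent, then $\Dir^L_q$ is solvable for some $q<\infty$, with $q$ and the constant depending only on $n,\Lambda,M$. Moreover, if $1<p<\infty$ and $\Dir^{L^*}_{p'}$ is solvable, then so is $\Reg^L_p$, with a constant depending in addition on $p$ and on the constant in $\Dir^{L^*}_{p'}$.
\end{thm}

The mixed condition is the case $B_k=A(\cdot,2^k)$. The theorem also covers laminates that are not uniformly almost periodic, such as unit layers of two materials $A_1(x),A_2(x)$ stacked according to a linearly recurrent word, for instance the Fibonacci word.

\subsection*{Overview of the proof}
We take two ideas from \cite{Ulm2}. First, the Regularity problem follows from the adjoint Dirichlet problem, without layer potentials, if the data are extended by an approximation operator that is built from the coefficients and whose scale is the distance to the boundary. Second, the matrix defining this operator may change with the scale, and the Kato square function estimate survives at the price of the total variation in $L^\infty$.

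In \cite{Ulm2} the operator is frozen on a horizontal slice, so it cannot see oscillations in $t$. We freeze a whole layer and let the operator act in all $n+1$ variables. The Kato estimate in $\R^{n+1}$ then gives Carleson bounds, but only on average over the height (Section~\ref{sec:carleson}). Averaging over the return times $\tau$ in \eqref{eq:return} brings these bounds down to the boundary (Section~\ref{sec:corr}). This gives Theorem~\ref{thm:rec} in Section~\ref{sec:DR}. In Section~\ref{sec:sym} we find heights at which Rellich inequalities hold, and use Theorem~\ref{thm:rec} to move them to height zero. The appendix contains the proof of Theorem~\ref{thm:sharp}.

\section{Preliminaries}

\subsection{Notation and setting}
\begin{itemize}
\item We put $d:=n+1$, so that $e=e_d$. Cubes in $\R^n$ are denoted by $Q$, cubes in $\R^d$ by $\QQ$, and side lengths by $\ell(\cdot)$. We write $T(Q):=Q\times(0,\ell(Q))$, and $X_Q$ is the center of its top face.
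\item For a matrix field $\sigma$ we set $(\Div\sigma)_i:=\sum_l\partial_l\sigma_{il}$.
\item The Whitney average is $\mathcal{W}F(X):=(\fint_{B(X,t/2)}|F|^2)^{1/2}$. With $\Gamma(x):=\{(y,t):|x-y|<t\}$ we set $\mathcal{N}F(x):=\sup_{\Gamma(x)}|F|$ and $\NT F:=\mathcal{N}(\mathcal{W}F)$. Other apertures and other Whitney regions give comparable $L^p$ norms. The Hardy--Littlewood maximal operator is $\mathcal{M}$.
\item The area function and the Carleson norm are
\[
\Ar F(x):=\Big(\int_{\Gamma(x)}\frac{|F|^2}{t^{n+1}}\Big)^{1/2},\qquad
\|F\|_{\mathcal{C}}^2:=\sup_Q\frac1{|Q|}\int_{T(Q)}\frac{|F|^2}{t}.
\]
\item The completion of $C_c^\infty(\Omega)$ in the norm $\|\nabla w\|_2$ is $\dot W^{1,2}_0=\{w:\nabla w,\,w/t\in L^2(\Omega)\}$. For $f\in\dot H^{1/2}(\R^n)$, the finite energy solution of $Lu=0$ with trace $f$ is $u_f=u_f^A$. Its conormal derivative is given by $\langle\DN_Af,w(\cdot,0)\rangle=\int_\Omega A\nabla u_f\cdot\nabla w$. The map $\DN_A:\dot H^{1/2}\to\dot H^{-1/2}$ is an isomorphism, with bounds depending only on $n,\Lambda$.
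\end{itemize}

For $1<p<\infty$ we have the tent space inequalities \cite{CMS,CV}
\begin{equation}\label{eq:tent}
\int_\Omega\frac{|FG|}{t}\lesssim\|\Ar F\|_p\|\Ar G\|_{p'},\qquad
\|\Ar(FG)\|_p\lesssim\|F\|_{\mathcal{C}}\|\mathcal{N}G\|_p.
\end{equation}
If $H\in L^2(\Omega)$ is divergence free and has normal trace $g$, then averaging over $0<t<\varepsilon$ and letting $\varepsilon\to0$ gives
\begin{equation}\label{eq:trace}
\|g\|_p\lesssim\|\NT(1_{t<r}H)\|_p\qquad\text{for every }r>0.
\end{equation}
In the same way, $\|\nabla f\|_p\lesssim\|\NT(\nabla u_f)\|_p$.

\begin{defin}\label{def:BVP}
We say that $\Dir^L_p$ is solvable if $\|\mathcal{N}u_f\|_p\le C\|f\|_p$, and that $\Reg^L_p$ is solvable if $\|\NT(\nabla u_f)\|_p\le C\|\nabla f\|_p$, for all $f\in C_c^\infty(\R^n)$. We say that $\Neu^L_p$ is solvable if $\|\NT(\nabla u_f)\|_p\le C\|\DN_Af\|_p$ for all $f\in\dot H^{1/2}$ with $\DN_Af\in L^p$.
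\end{defin}

By density, the estimate in $\Reg_2$ extends to $f\in\dot H^{1/2}\cap\dot H^1$.

\subsection{Elliptic measure and the Poisson problem}
Let $\omega$ be the elliptic measure of $L$ with pole at infinity, and let $\pk$ be its density when it exists. We write $\pk\in RH_p$, with constant $K$, if $(\fint_Q\pk^p)^{1/p}\le K\fint_Q\pk$ for all $Q$. The statements below are quantitative.

\begin{prop}\label{prop:measure}
Let $A$ be real and $\Lambda$-elliptic.
\begin{enumerate}
\item[(a)] \cite{Ken,KKPT00} $\Dir^L_{p'}$ is solvable if and only if $\pk$ exists and lies in $RH_p$.
\item[(b)] \cite{KKPT16} If $\|t\nabla u\|_{\mathcal{C}}\le C\|u\|_\infty$ for all bounded solutions, then $\Dir^L_q$ is solvable for some $q<\infty$.
\item[(c)] \cite{CFMS} If $A$ is symmetric and $w$ is a positive solution in $T(4Q)$ that vanishes continuously on $4Q$, then for all cubes $Q'\subset Q$
\[
\frac{\omega(Q')/|Q'|}{\omega(Q)/|Q|}\approx\frac{w(X_{Q'})/\ell(Q')}{w(X_Q)/\ell(Q)}.
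\]
\end{enumerate}
\end{prop}

The next estimate is due to Kenig and Pipher \cite{KP95}. For nonsymmetric matrices and unbounded domains see \cite{DFM,DHP}.

\begin{prop}\label{prop:poisson}
Let $1<p<\infty$ and let $\Dir^{L^*}_{p'}$ be solvable. If $E\in L^2(\Omega)$ and $w\in\dot W_0^{1,2}$ solves $Lw=\Div E$, then $\|\NT(\nabla w)\|_p\le C\|\Ar E\|_p$. Here $C$ depends only on $n,\Lambda,p$ and the constant in $\Dir^{L^*}_{p'}$.
\end{prop}

The references give it in dual form: each truncation of $\|\NT(\nabla w)\|_p$ is at most $C\int\nabla w\cdot h$ for a compactly supported $h$ such that the solution $v\in\dot W^{1,2}_0$ of $L^*v=-\Div h$ satisfies $\|\Ar(t\nabla v)\|_{p'}\le C$. Since $\int\nabla w\cdot h=-\int E\cdot\nabla v$, our version follows from \eqref{eq:tent}.

\subsection{The approximation operator $\PP_k$}
Let $B$ be a possibly complex $\Lambda$-elliptic matrix on $\R^d$. Set $L_B:=-\Div(B\nabla\cdot)$ and $\PP_k:=(1+4^kL_B)^{-1}$. The solution of the Kato problem \cite{AHLMT} gives
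\[
\int_0^\infty\|\lambda L_B(1+\lambda^2L_B)^{-1}g\|_2^2\,\frac{d\lambda}{\lambda}\le C(d,\Lambda)\|\nabla g\|_2^2,\qquad g\in W^{1,2}(\R^d).
\]
As $(1+\lambda^2L_B)\PP_k$ is uniformly bounded for $2^k\le\lambda\le2^{k+1}$, we get
\begin{equation}\label{eq:kato}
\sum_k\|2^{-k}(g-\PP_kg)\|_2^2\lesssim\|\nabla g\|_2^2.
\end{equation}

If $F$ is uniformly locally in $L^2$, then $4^{-k}w+L_Bw=\Div F$ has a unique solution that is uniformly locally in $W^{1,2}$. For every cube $\QQ$ it satisfies the off-diagonal estimate
\begin{equation}\label{eq:offdiag}
\int\big(4^{-k}|w|^2+|\nabla w|^2\big)\varpi\lesssim\int|F|^2\varpi,\qquad\varpi:=\exp\big(-c2^{-k}\dist(\cdot,\QQ)\big),
\end{equation}
with $c=c(d,\Lambda)>0$. Indeed, testing with $\bar w\varpi$ gives \eqref{eq:offdiag} and uniqueness, and existence follows by truncating $F$.

For a real unit vector $\xi$, let $\phi_k=\phi_k^B$ be the solution with $F=B\xi$. Thus $\PP_k(\xi\cdot X)=\xi\cdot X+\phi_k$, and $\phi_k$ is the approximate corrector of homogenization theory \cite{JKO,She}. Its flux is
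\begin{equation}\label{eq:flux}
q_k=q_k^B:=B(\xi+\nabla\phi_k),\qquad\Div q_k=4^{-k}\phi_k.
\end{equation}
By \eqref{eq:offdiag},
\begin{equation}\label{eq:local}
\fint_\QQ\big(4^{-k}|\phi_k|^2+|\nabla\phi_k|^2+|q_k|^2\big)\lesssim1\qquad\text{if }\ell(\QQ)\ge2^k.
\end{equation}
If $B$ is real, the De Giorgi--Nash--Moser local bound also gives
\begin{equation}\label{eq:sup}
\|\phi_k\|_\infty\lesssim2^k.
\end{equation}

\section{Carleson bounds for $\phi_k$ and $q_k$}\label{sec:carleson}

We call $\theta\in L^1(\R^d)$ \emph{admissible} if it has compact support and $|\hat\theta(\zeta)|\lesssim\min(|\zeta|,|\zeta|^{-1})$. For any kernel we write $\theta_k:=2^{-kd}\theta(2^{-k}\cdot)$. We fix a radial $\varphi\in C_c^\infty(B(0,1))$ with $\varphi\ge0$ and $\int\varphi=1$. The aim of this section is the following bound.

\begin{prop}\label{prop:carleson}
Let $\theta$ be admissible and let $B_k$ be $\Lambda$-elliptic on $\R^d$ with $V:=\sum_k\|B_{k+1}-B_k\|_\infty<\infty$. Then for every cube $\QQ$
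\[
\sum_{2^k\le\ell(\QQ)}\int_\QQ\Big(|2^{-k}\phi_k^{B_k}|^2+|\theta_k*q_k^{B_k}|^2\Big)\le C(d,\Lambda,\theta)(1+V)^2|\QQ|.
\]
\end{prop}

\subsection{A single matrix}
In the next two lemmas $B$ is fixed and may be complex.

\begin{lemma}\label{lem:loc}
For every cube $\QQ$ there is $g\in C_c^\infty(\R^d)$ with $\|\nabla g\|_2^2\lesssim|\QQ|$ and
\[
\sum_{2^k\le\ell(\QQ)}\int_{2\QQ}\Big(4^{-k}|\phi_k-(\PP_kg-g)|^2+|q_k-B\nabla\PP_kg|^2\Big)\lesssim|\QQ|.
\]
In particular,
\begin{equation}\label{eq:phicarl}
\sum_{2^k\le\ell(\QQ)}\int_\QQ|2^{-k}\phi_k|^2\lesssim|\QQ|.
\end{equation}
\end{lemma}

\begin{proof}
Choose $g\in C_c^\infty(4\QQ)$ with $\nabla g=\xi$ on $3\QQ$ and $|\nabla g|\lesssim1$. Then $w:=\phi_k-(\PP_kg-g)$ solves $4^{-k}w+L_Bw=\Div B(\xi-\nabla g)$, and $q_k-B\nabla\PP_kg=B\nabla w$ on $2\QQ$. By \eqref{eq:offdiag}, the $k$th term is at most
\[
C\int_{\R^d\setminus3\QQ}\exp\big(-c2^{-k}\dist(X,2\QQ)\big)\,dX\lesssim\frac{2^k}{\ell(\QQ)}|\QQ|.
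\]
Summing in $k$ proves the first claim. The second then follows from \eqref{eq:kato}.
\end{proof}

\begin{lemma}\label{lem:flux}
If $\theta$ is admissible and $g\in W^{1,2}(\R^d)$, then
\[
\sum_k\|\theta_k*(B\nabla\PP_kg)\|_2^2\lesssim\|\nabla g\|_2^2.
\]
\end{lemma}

\begin{proof}
Plancherel's theorem gives this bound with $g$ in place of $\PP_kg$, so we only need to treat $g-\PP_kg$. We have $\PP_j-\PP_{j+1}=\frac34\PP_j(1-\PP_{j+1})$, and $\PP_jg\to g$ weakly in $W^{1,2}$ as $j\to-\infty$. Hence
\[
g-\PP_kg=\sum_{j<k}2^j\PP_jg_j,\qquad g_j:=\tfrac34\,2^{-j}(g-\PP_{j+1}g),
\]
and $\sum_j\|g_j\|_2^2\lesssim\|\nabla g\|_2^2$ by \eqref{eq:kato}.

Take finitely many vector fields $h_k$ with $\sum\|h_k\|_2^2\le1$. Put $\check\theta:=\theta(-\cdot)$ and
\[
H_j:=\sum_{k>j}\check\theta_k*h_k,\qquad\Theta_j:=2^j(1+4^jL_{B^T})^{-1}\Div B^T.
\]
Then
\[
\sum_k\int\theta_k*\big(B\nabla(g-\PP_kg)\big)\cdot h_k=-\sum_j\int g_j\,\Theta_jH_j,
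\]
so it suffices to prove $\sum_j\|\Theta_jH_j\|_2^2\lesssim1$.

Let $H:=\sum_k\check\theta_k*h_k$ and $\tilde H_j:=\varphi_j*H$. By Plancherel, $\|H\|_2\lesssim1$. The Fourier transform of $H_j-\tilde H_j$ is $\sum_ka_{jk}\hat h_k$, where
\[
|a_{jk}(\zeta)|=|1_{k>j}-\hat\varphi(2^j\zeta)|\,|\hat\theta(-2^k\zeta)|\lesssim2^{-|j-k|}.
\]
Thus $\sum_j\|H_j-\tilde H_j\|_2^2\lesssim1$. Since the $\Theta_j$ are uniformly bounded on $L^2$, we may replace $H_j$ by $\tilde H_j$.

We finish with a principal part approximation, as in \cite{AHLMT} and \cite[Section 6]{Ulm2}. For a dyadic cube $\QQ$ of side $2^j$ let $c_\QQ:=\fint_\QQ\tilde H_j$. By \eqref{eq:offdiag} and Poincar\'e's inequality on the cubes $l\QQ$,
\[
\int_\QQ|\Theta_j(\tilde H_j-c_\QQ)|^2\lesssim\sum_{l\ge1}\exp(-c'l)\,l^{d+2}\int_{l\QQ}|2^j\nabla\tilde H_j|^2.
\]
The sum over all $\QQ$ and $j$ is at most $C\sum_j\|2^j\nabla\varphi_j*H\|_2^2\lesssim1$. For a constant unit vector $\xi$ we have $\Theta_j\xi=2^{-j}\phi_j^{B^T}$. Moreover $|c_\QQ|\lesssim\inf_\QQ\mathcal{M}H$. So \eqref{eq:phicarl} for $B^T$ and Carleson's embedding theorem give $\sum_j\sum_\QQ\int_\QQ|\Theta_jc_\QQ|^2\lesssim\|\mathcal{M}H\|_2^2\lesssim1$.
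\end{proof}

\subsection{Matrices that change with the scale (Proof of Proposition~\ref{prop:carleson})}
Fix $\QQ$ and let $k_1$ be the largest integer with $2^{k_1}\le\ell(\QQ)$. Put
\[
T_k(B):=(2^{-k}\phi_k^B,\ \theta_k*q_k^B)|_\QQ,\qquad T(B):=(T_k(B))_{k\le k_1}.
\]
For complex $2\Lambda$-elliptic $B$ we have $\|T(B)\|_{\ell^2(L^2(\QQ))}\lesssim|\QQ|^{1/2}$. Indeed, Lemmas~\ref{lem:loc} and~\ref{lem:flux} handle all $k$ with $\QQ-\operatorname{supp}\theta_k\subset2\QQ$, and \eqref{eq:local} handles the boundedly many others.

Each $T_k$ is holomorphic in $B\in L^\infty$, by \eqref{eq:offdiag} and a Neumann series. If $B,B'$ are $\Lambda$-elliptic, then $B+z(B'-B)$ is $2\Lambda$-elliptic whenever $\dist(z,[0,1])\le(2\Lambda\|B'-B\|_\infty)^{-1}$. Cauchy's estimate therefore gives
\[
\|T(B')-T(B)\|_{\ell^2(L^2(\QQ))}\lesssim\|B'-B\|_\infty|\QQ|^{1/2}.
\]
Now write
\[
T_k(B_k)=T_k(B_{k_1})+\sum_{j<k_1}1_{k\le j}\big(T_k(B_j)-T_k(B_{j+1})\big)
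\]
and apply Minkowski's inequality to the sum in $j$. \qed

\section{Correctors for recurrent matrices}\label{sec:corr}

In this section all constants depend only on $n,\Lambda,M$.

\begin{prop}\label{prop:corr}
Let $A$ be recurrent. There are a locally Lipschitz matrix $\bar A$ and, for $1\le j\le d$, functions $\Phi_j\in W^{1,2}_{loc}$, skew-symmetric matrices $\Sigma_j\in L^2_{loc}$ and vector fields $E_j\in L^2_{loc}$, all real and defined on $\Omega$, such that
\begin{equation}\label{eq:corr}
A(e_j+\nabla\Phi_j)=\bar Ae_j+\Div\Sigma_j+E_j
\end{equation}
and
\begin{enumerate}
\item[(i)] $|\Phi_j|\le t/2$ and $\mathcal{W}(\nabla\Phi_j)\lesssim1$;
\item[(ii)] $|\bar A|+t|\nabla\bar A|\lesssim1$ and $\bar A_{dd}\ge(2\Lambda)^{-1}$;
\item[(iii)] $\beta:=t|\nabla\bar A|+\sum_j(|\Sigma_j|/t+|E_j|)$ satisfies $\|\beta\|_{\mathcal{C}}\lesssim1$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $\xi=e_j$.

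\textbf{Step 1: the matrices $B_k$.} For an integer $m\ge0$ to be chosen, set
\[
\phi^k:=\phi_{k-m}^{B_k},\qquad q^k:=q_{k-m}^{B_k},\qquad\bar q^k:=\varphi_k*q^k.
\]
By \eqref{eq:local}, $|\bar q^k|+2^k|\nabla\bar q^k|\lesssim1$. By \eqref{eq:flux},
\[
q^k\cdot\xi=q^k\cdot(\xi+\nabla\phi^k)+4^{m-k}(\phi^k)^2-\Div(\phi^kq^k).
\]
We convolve with $\varphi_k$ and use ellipticity, Jensen's inequality, \eqref{eq:local} and \eqref{eq:sup} to get
\[
\bar q^k\cdot\xi\ge\Lambda^{-1}|\xi+\nabla\varphi_k*\phi^k|^2-C2^{-m}\ge\Lambda^{-1}-C2^{-m}.
\]
We now fix $m=m(n,\Lambda)$ so large that
\begin{equation}\label{eq:m}
\bar q^k\cdot\xi\ge(2\Lambda)^{-1},\qquad|\phi^k|\le2^{k-2}.
\end{equation}

The vector field $\kappa(Z):=|\mathbb{S}^{d-1}|^{-1}Z|Z|^{-d}\int_{|Y|>|Z|}\varphi(Y)\,dY$ is integrable, supported in the unit ball, and satisfies $\Div\kappa=\delta_0-\varphi$. It is a gradient, so $|\hat\kappa(\zeta)|=|1-\hat\varphi(\zeta)|/|\zeta|$. Hence its components $\kappa^i$ are admissible. Define
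\[
\sigma^k_{il}:=2^k(\kappa^l_k*q^k_i-\kappa^i_k*q^k_l),\qquad z^k:=2^k\kappa_k*\Div q^k=4^m\kappa_k*(2^{-k}\phi^k).
\]
Then $\sigma^k$ is skew-symmetric and
\begin{equation}\label{eq:model}
B_k(\xi+\nabla\phi^k)=\bar q^k+\Div\sigma^k+z^k\qquad\text{on }\R^d.
\end{equation}
Let $\gamma_k:=2^{-k}|\phi^k|+2^{-k}|\sigma^k|+2^k|\nabla\bar q^k|+|z^k|$. We apply Proposition~\ref{prop:carleson} to the sequence $(B_{k+m})_k$ and the kernels $\kappa^i_m$ and $(\partial_i\varphi)_m$. Together with Young's inequality for $z^k$, this gives
\begin{equation}\label{eq:gamma}
\sum_{2^k\le\ell(\QQ)}\int_\QQ\gamma_k^2\lesssim|\QQ|.
\end{equation}

\textbf{Step 2: averaging over return times.} For $i\ge0$ choose $\tau_{k,i}\in[iM2^k,(i+1)M2^k]$ satisfying \eqref{eq:return}. For $N\ge k$ and a function $g$ on $\R^d$ put
\[
\langle g\rangle_{k,N}:=2^{k-N}\sum_{0\le i<2^{N-k}}g(\cdot+\tau_{k,i}e)\qquad\text{on }S_k.
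\]
The layers $S_k+\tau_{k,i}e$ that occur here overlap at most four times and lie in $\{0<t<3M2^N\}$. Let $S_k(Q):=S_k\cap(Q\times\R)$, and let $2^N\ge\ell(Q)$. Jensen's inequality gives
\begin{equation}\label{eq:average}
\sum_{2^k\le\ell(Q)}2^{-k}\int_{S_k(Q)}\langle\gamma_k\rangle_{k,N}^2
\le\frac{4}{2^N}\sum_{2^k\le\ell(Q)}\int_{Q\times(0,3M2^N)}\gamma_k^2\lesssim|Q|.
\end{equation}
In the last step we covered $Q\times(0,3M2^N)$ by cubes of side $\ell(Q)$ and used \eqref{eq:gamma}.

Averaging \eqref{eq:model} yields, on $S_k$,
\[
A(\xi+\nabla\langle\phi^k\rangle_{k,N})=\langle\bar q^k\rangle_{k,N}+\Div\langle\sigma^k\rangle_{k,N}+E^{k,N},
\]
where $|E^{k,N}|\le\langle|z^k|\rangle_{k,N}+\rho_k\langle|\xi+\nabla\phi^k|\rangle_{k,N}$ by \eqref{eq:return}. By \eqref{eq:local}, the last term would add at most $C|Q|\sum_k\rho_k^2$ to the sum \eqref{eq:average}.

For each $k$, the function $\langle\phi^k\rangle_{k,N}$ is bounded in $W^{1,2}_{loc}$, $\langle\bar q^k\rangle_{k,N}$ in $W^{1,\infty}$, and the other two fields in $L^2_{loc}$, uniformly in $N$. Along a diagonal subsequence $N\to\infty$ we obtain weak limits with
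\begin{equation}\label{eq:layer}
A(\xi+\nabla\Phi^k)=b^k+\Div\Sigma^k+E^k\qquad\text{on }S_k.
\end{equation}
Convex bounds survive averaging and weak limits. Thus $b^k$ and $\Phi^k$ satisfy \eqref{eq:m}, we have $|b^k|+2^k|\nabla b^k|\lesssim1$, and $\nabla\Phi^k$ has bounded $L^2$ averages on cubes of side $2^k$ in $S_k$. Moreover $\Gamma_k:=2^{-k}|\Phi^k|+2^{-k}|\Sigma^k|+2^k|\nabla b^k|+|E^k|$ satisfies
\begin{equation}\label{eq:packing}
\sum_{2^k\le\ell(Q)}2^{-k}\int_{S_k(Q)}\Gamma_k^2\lesssim|Q|\qquad\text{for all }Q.
\end{equation}

\textbf{Step 3: neighbouring layers.} Let $\QQ$ be a cube of side $2^k$ in $S_k\cap S_{k+1}=\R^n\times(2^k,2^{k+1})$. We claim that
\begin{equation}\label{eq:neighbour}
\int_\QQ|b^k-b^{k+1}|^2\lesssim\int_\QQ(\Gamma_k^2+\Gamma_{k+1}^2)=:\mathcal{I}.
\end{equation}
Let $\Phi:=\Phi^k-\Phi^{k+1}$, $\Sigma:=\Sigma^k-\Sigma^{k+1}$ and $b:=\fint_\QQ(b^k-b^{k+1})$. Subtracting the two equations \eqref{eq:layer} gives
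\begin{equation}\label{eq:diff}
A\nabla\Phi=b+\Div\Sigma+E\qquad\text{on }\QQ,
\end{equation}
where $\int_\QQ|E|^2\lesssim\mathcal{I}$ by Poincar\'e's inequality. Since $b$ is constant and $\Sigma$ is skew-symmetric, $\Div(A\nabla\Phi)=\Div E$. Caccioppoli's inequality then gives $\int_{\frac12\QQ}|\nabla\Phi|^2\lesssim\mathcal{I}$. Integrating \eqref{eq:diff} against a bump function adapted to $\frac12\QQ$, we find $|b|^2|\QQ|\lesssim\mathcal{I}$. Another use of Poincar\'e's inequality proves \eqref{eq:neighbour}.

\textbf{Step 4: gluing.} Let $\chi_k(t)\ge0$ be a smooth partition of unity on $(0,\infty)$, with $\chi_k$ supported in $(2^{k-1},2^{k+1})$ and $|\chi_k'|\lesssim2^{-k}$. Set
\begin{gather*}
\Phi_j:=\sum_k\chi_k\Phi^k,\qquad\Sigma_j:=\sum_k\chi_k\Sigma^k,\qquad\bar Ae_j:=\sum_k\chi_kb^k,\\
E_j:=\sum_k\big(\chi_kE^k+\chi_k'(\Phi^kAe-\Sigma^ke)\big).
\end{gather*}
Then \eqref{eq:corr}, (i) and (ii) follow from Step 2. For $2^k<t<2^{k+1}$ we have $\chi_k+\chi_{k+1}=1$, and so
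\[
t|\nabla\bar Ae_j|+|\Sigma_j|/t+|E_j|\lesssim\Gamma_k+\Gamma_{k+1}+|b^k-b^{k+1}|.
\]
Hence (iii) follows from \eqref{eq:packing} and \eqref{eq:neighbour}.
\end{proof}

\section{The Dirichlet and Regularity problem for recurrent matrices}\label{sec:DR}

\subsection{An auxiliary lemma}
Both problems use one family of approximate solutions. We choose their vertical slope so that the normal flux of $\bar A$ is constant. The tangential flux is handled by an integration by parts that is familiar from the theory of Dahlberg--Kenig--Pipher operators (cf.\ \cite{DHP}).

\begin{lemma}\label{lem:ext}
Let $A$ be recurrent, $a\in\R$ and $F\in C^\infty(\Omega)$. With the notation of Proposition~\ref{prop:corr}, put $G_j:=\partial_jF$ for $j\le n$ and
\[
G_d:=\frac{a-\sum_{j\le n}\bar A_{dj}G_j}{\bar A_{dd}},\qquad U:=F+tG_d+\sum_{j=1}^d\Phi_jG_j.
\]
Let $\mu:=|a|+|\nabla F|+t|\nabla\nabla_xF|$. Then
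\begin{equation}\label{eq:U}
|U-F|\lesssim t\mu,\qquad|\nabla U|\lesssim\mu\Big(1+\sum_j|\nabla\Phi_j|\Big),
\end{equation}
and $\Div(A\nabla U)=\Div\EE$ in $\Omega$ for a vector field $\EE$ with
\begin{equation}\label{eq:E}
|\EE|\lesssim|\partial_tF|+t|\nabla\nabla_xF|+\beta\mu.
\end{equation}
\end{lemma}

\begin{proof}
Let $G:=(G_1,\dots,G_d)$ and $K:=\bar AG$. By the choice of $G_d$ we have $K=(K',a)$ with $K'\in\R^n$. Also $|G|\lesssim\mu$ and
\begin{equation}\label{eq:G}
t|\nabla G|+t|\nabla K|\lesssim t|\nabla\nabla_xF|+t|\nabla\bar A|\mu\lesssim\mu.
\end{equation}
Summing over repeated indices, we compute
\[
\nabla U=G_j(e_j+\nabla\Phi_j)+\partial_tF\,e+t\nabla G_d+\Phi_j\nabla G_j.
\]
This gives \eqref{eq:U}. Let $v\in C_c^\infty(\Omega)$. By skew-symmetry, $\int G_j\Div\Sigma_j\cdot\nabla v=-\int\Sigma_j\nabla G_j\cdot\nabla v$. Next, $\int a\,\partial_tv=0$, and for $i\le n$
\[
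\int K_i\partial_iv=-\int t\,\partial_t(K_i\partial_iv)=-\int t\,\partial_tK_i\,\partial_iv+\int t\,\partial_iK_i\,\partial_tv.
\]
In view of \eqref{eq:corr} we can take
\[
\EE:=A(\partial_tF\,e+t\nabla G_d+\Phi_j\nabla G_j)+G_jE_j-\Sigma_j\nabla G_j+(-t\partial_tK',\,t\Div_xK').
\]
Now \eqref{eq:E} follows from \eqref{eq:G}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rec}}
\textbf{The Dirichlet problem.} The matrix $A^T$ is recurrent as well. We apply Lemma~\ref{lem:ext} to it with $F=0$ and $a=1$, and call the resulting function $\psi=(t+\Phi_d)/\bar A_{dd}$. Then $\psi\approx t$, $\mathcal{W}(\nabla\psi)\lesssim1$, and
\begin{equation}\label{eq:psi}
\int A\nabla v\cdot\nabla\psi=\int\EE\cdot\nabla v,\qquad\|\EE\|_{\mathcal{C}}\lesssim1,
\end{equation}
for all $v\in W^{1,2}$ with compact support in $\Omega$. This weight plays the role of the change of variables in \cite{HKMP1}.

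Let $Lu=0$ and $|u|\le1$. Fix $Q$ and $0<\varepsilon<\ell:=\ell(Q)$. Choose a cut-off $0\le\zeta\le1$ that equals $1$ on $Q\times(\varepsilon,\ell)$, is supported in $2Q\times(\varepsilon/2,2\ell)$, and satisfies $|\nabla\zeta|\lesssim\ell^{-1}+\varepsilon^{-1}1_{t<\varepsilon}$. Then
\[
\int t|\nabla\zeta|^2+\int|\nabla\zeta||\nabla\psi|\lesssim|Q|.
\]
Let $\mathcal{I}:=\int t\zeta^2|\nabla u|^2<\infty$. We test $Lu=0$ with $u\psi\zeta^2$ and use \eqref{eq:psi} with $v=u^2\zeta^2$ to obtain
\begin{align*}
\mathcal{I}&\lesssim\int\psi\zeta^2A\nabla u\cdot\nabla u\\
&=-\frac12\int\EE\cdot\nabla(u^2\zeta^2)+\int u^2\zeta A\nabla\zeta\cdot\nabla\psi-2\int u\psi\zeta A\nabla u\cdot\nabla\zeta\\
&\lesssim|Q|^{1/2}\mathcal{I}^{1/2}+|Q|.
\end{align*}
Hence $\mathcal{I}\lesssim|Q|$. We let $\varepsilon\to0$ and apply Proposition~\ref{prop:measure}(b).

\textbf{The Regularity problem.} Let $f\in C_c^\infty(\R^n)$. Put $F(x,t):=\int f(x-ty)\vartheta(y)\,dy$, where $\vartheta\in C_c^\infty(\R^n)$ is even, has integral $1$ and is supported in the unit ball. We apply Lemma~\ref{lem:ext} with $a=0$.

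We have $\mu(x,t)\lesssim\fint_{B(x,t)}|\nabla f|$. Moreover, $\partial_tF$ and $t\nabla\nabla_xF$ are convolutions of $\nabla f$ with dilates of test functions of mean zero. Thus Littlewood--Paley theory, \eqref{eq:tent}, \eqref{eq:U} and \eqref{eq:E} give
\[
\|\NT(\nabla U)\|_p+\|\Ar\EE\|_p\lesssim\|\nabla f\|_p.
\]
Furthermore $\mu\le C_f(1+t)^{-n-1}1_{|x|\le C_f+t}$, while $\mathcal{W}\beta$ and $\mathcal{W}(\nabla\Phi_j)$ are bounded. So $\nabla U$, $\EE$ and $(U-F)/t$ lie in $L^2(\Omega)$. It follows that $w:=u_f-U\in\dot W^{1,2}_0$ and $Lw=\Div\EE$. Proposition~\ref{prop:poisson} yields $\|\NT(\nabla w)\|_p\lesssim\|\nabla f\|_p$, which proves $\Reg^L_p$. \qed

\subsection{Proof of Theorem~\ref{thm:main}(i)}\label{sec:i}
For $k<0$ take $B_k:=A_0$ and $\rho_k:=\eta(2^{k+1})$. For $k\ge0$ let $B_k$ be $A$, extended by $I$ to $t<0$, and take $\rho_k:=\rho(2^k)+2^{-k}$. Since $\eta$ and $\rho$ are monotone and bounded, \eqref{cond:small} and \eqref{cond:large} give $\sum\rho_k^2<\infty$. So $A$ and $A^T$ are recurrent, and we apply Theorem~\ref{thm:rec} to both. \qed

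\section{Symmetric matrices and the exponent $2$}\label{sec:sym}

Let $A$ be symmetric and satisfy \eqref{cond:large}. Let $r_0=2^{k_0}$, where $k_0\ge4$ will be chosen large. Set $\tilde A:=A$ for $t>r_0$ and $\tilde A:=I$ for $t<r_0$. This matrix is recurrent with a constant independent of $k_0$: use $B_k=I$ and $\rho_k=0$ for $k<k_0$, use $B_{k_0}=I$ and $\rho_{k_0}=2\Lambda$, and make the choices of Section~\ref{sec:i} for $k>k_0$. Until $k_0$ is fixed, no constant depends on it.

\subsection{Auxiliary lemmas}
We first identify each half space $\{t>s\}$, $s\ge0$, with a small perturbation of $(\Omega,\tilde A)$. For $k\ge k_0$ choose $\tau_k\ge0$ with
\[
|\tau_k-s|\le2^{k/2},\qquad\|A(\cdot+\tau_ke)-A\|_\infty\le\rho(2^{k/2})+2^{-k},
\]
taking $\tau_k=0$ as soon as $2^{k/2}\ge s$. Let $h:[0,\infty)\to[s,\infty)$ be the continuous function with $h(t)=t+s$ on $[0,r_0]$ and $h(t)=t+\tau_k$ on $[2^k+4\cdot2^{k/2},2^{k+1}]$ that is affine on the remaining gaps. Then $\frac12\le h'\le\frac32$. The map $(x,t)\mapsto(x,h(t))$ pulls $A$ back to the symmetric, $2\Lambda$-elliptic matrix
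\[
\hat A(x,t):=h'(t)\,D\,A(x,h(t))\,D,\qquad D:=\operatorname{diag}(1,\dots,1,1/h'(t)).
\]
We set $A^s:=\hat A$ for $t>r_0$ and $A^s:=I$ for $t<r_0$.

The difference $A^s-\tilde A$ is supported in finitely many layers, so $A^s$ is recurrent. For $2^k<t<2^{k+1}$ this difference is at most $\rho(2^{k/2})+2^{-k}$, except on a gap of relative width $4\cdot2^{-k/2}$. Let $u$ solve $\Div(A^s\nabla u)=0$ and let $\QQ$ be a cube of side $2^k$ in this layer. H\"older's inequality and Meyers' reverse H\"older inequality for $\nabla u$ give
\[
\fint_\QQ|(A^s-\tilde A)\nabla u|^2\lesssim\delta_k^2\fint_{2\QQ}|\nabla u|^2,\qquad\delta_k:=\rho(2^{k/2})+2^{-ck},
\]
with $c=c(n,\Lambda)>0$. By \eqref{cond:large}, the number $\delta:=(\sum_{k\ge k_0}\delta_k^2)^{1/2}$ tends to $0$ as $k_0\to\infty$. Summing over cubes, we obtain, uniformly in $s$,
\begin{equation}\label{eq:smallpert}
\begin{split}
\|\Ar((A^s-\tilde A)\nabla u)\|_p&\lesssim\delta\|\NT(\nabla u)\|_p,\\
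\|(A^s-\tilde A)\nabla u\|_{L^2(\Omega)}&\lesssim\delta\|\nabla u\|_{L^2(\Omega)}.
\end{split}
\end{equation}

\begin{lemma}\label{lem:pert}
Let $1<p\le2$ and assume that the density $\pk$ of $\tilde A$ lies in $RH_p$ with constant $K$. There is $C_1=C_1(p,K)$, independent of $s$ and $k_0$, such that $C_1\delta\le1$ implies
\[
\|(\DN_{A^s}-\DN_{\tilde A})f\|_p\le C_1\delta\|\nabla f\|_p\qquad\text{for all }s\ge0\text{ and }f\in C_c^\infty(\R^n).
\]
\end{lemma}

\begin{proof}
Let $u^s$ and $\tilde u$ be the solutions with data $f$ for $A^s$ and $\tilde A$. Then $w:=u^s-\tilde u\in\dot W^{1,2}_0$ solves $-\Div(\tilde A\nabla w)=\Div E$ with $E:=(A^s-\tilde A)\nabla u^s$.

We first check that $\Ar E\in L^p$. Since $E\in L^2(\Omega)$ vanishes for $t<r_0$, we have $\Ar E\in L^2$. By Theorem~\ref{thm:rec} for $A^s$ and \eqref{eq:smallpert}, also $\Ar E\in L^{q}$ for some $1<q\le p$.

Now Proposition~\ref{prop:poisson}, \eqref{eq:smallpert} and Theorem~\ref{thm:rec} for $\tilde A$ give
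\[
\|\NT(\nabla w)\|_p\lesssim\|\Ar E\|_p\lesssim\delta\big(\|\nabla f\|_p+\|\NT(\nabla w)\|_p\big).
\]
The left side is finite, so we can absorb the last term. We conclude by applying \eqref{eq:trace} to $A^s\nabla u^s-\tilde A\nabla\tilde u$, which equals $\nabla w$ for $t<r_0$.
\end{proof}

The next lemma replaces the Rellich identity. Its proof is a discrete form of Hadamard's variation of the domain.

\begin{lemma}\label{lem:height}
There is $C_0=C_0(n,\Lambda)$ with the following properties.
\begin{enumerate}
\item[(a)] For each $f\in C_c^\infty(\R^n)$ there is $s\ge0$ with $\|\DN_{A^s}f\|_2\le C_0\|\nabla f\|_2$.
\item[(b)] For each $g\in L^2\cap\dot H^{-1/2}$ there is $s\ge0$ with $\|\nabla\DN_{A^s}^{-1}g\|_2\le C_0\|g\|_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s_i:=ir_0$, and normalize $\|\nabla f\|_2=\|g\|_2=1$.

In case (a), let $U_i$ be the solution of $LU_i=0$ in $\{t>s_i\}$ with Dirichlet data $f$, extended by $f(x)$ to $0<t<s_i$. Put $J(U):=\int_\Omega A\nabla U\cdot\nabla U$. As $U_{i+1}-U_i$ vanishes for $t\le s_i$ and $A$ is symmetric,
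\[
J(U_{i+1}-U_i)=J(U_{i+1})-J(U_i).
\]
Moreover $J(U_N)\lesssim Nr_0+\|f\|_{\dot H^{1/2}}^2$. Summing over $i<N$ with $N$ large, we find an $i$ with $J(U_{i+1}-U_i)\lesssim r_0$. Since $U_{i+1}=f$ for $t<s_{i+1}$, this gives
\begin{equation}\label{eq:good}
\int_{s_i<t<s_i+r_0}|\nabla U_i|^2\lesssim r_0.
\end{equation}

In case (b), let $U_i$ be the solution in $\{t>s_i\}$ with conormal derivative $g$. Put $H_i:=A\nabla U_i$ for $t>s_i$ and $H_i:=-g(x)e$ for $0<t<s_i$. For every $w$ of finite energy in $\Omega$ we have $\int_\Omega H_i\cdot\nabla w=\langle g,w(\cdot,0)\rangle$. So $H_{i+1}-H_i$ is orthogonal to all gradients, and it vanishes for $t<s_i$. With $J^*(H):=\int_\Omega A^{-1}H\cdot H$ we get
\[
J^*(H_{i+1}-H_i)=J^*(H_{i+1})-J^*(H_i),\qquad J^*(H_N)\lesssim Nr_0+\|g\|_{\dot H^{-1/2}}^2.
\]
As before, \eqref{eq:good} holds for some $i$.

In both cases take $s=s_i$. The function $\hat u(x,t):=U_i(x,h(t))$ is the solution for $\hat A$ with the given data. Let $u$ be the solution for $A^s$ with the same data. The two matrices differ only for $t<r_0$, so the energy estimate and \eqref{eq:good} give
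\[
\int_{t<r_0}|\nabla u|^2\lesssim\int_{t<r_0}|\nabla\hat u|^2\lesssim r_0.
\]
For $t<r_0$ the function $u$ is harmonic. If $\mathcal{F}$ is the Fourier transform in $x$, then $|\mathcal{F}\partial_tu(\zeta,t)|^2-|\mathcal{F}\nabla_xu(\zeta,t)|^2$ is therefore independent of $t\in[0,r_0)$. Averaging in $t$ and integrating in $\zeta$ shows that $\|\partial_tu(\cdot,0)\|_2^2$ and $\|\nabla_xu(\cdot,0)\|_2^2$ differ by at most $C$. This proves (a) and (b).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(ii)}
Let $Q_0$ be the unit cube centered at $0$, and fix a nonzero function $0\le f_*\in C_c^\infty(8Q_0\setminus4Q_0)$. For a cube $Q$ with center $x_Q$ put $f_Q:=\ell(Q)f_*((\cdot-x_Q)/\ell(Q))$. Then $\|\nabla f_Q\|_p\lesssim|Q|^{1/p}$. For any real symmetric $\Lambda$-elliptic matrix, boundary H\"older continuity and Harnack's inequality give $u_{f_Q}(X_Q)\approx\ell(Q)$. By Proposition~\ref{prop:measure}(c),
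\begin{equation}\label{eq:compare}
\frac{\fint_{Q'}\pk}{\fint_Q\pk}\approx\frac{u_{f_Q}(X_{Q'})}{\ell(Q')}\qquad\text{for }Q'\subset Q.
\end{equation}

\textbf{Step 1: the Dirichlet and Regularity problem for $\tilde A$.} Letting $Q'$ shrink in \eqref{eq:compare} gives $\pk/\fint_Q\pk\approx|\DN_{\tilde A}f_Q|$ on $Q$. Suppose that $\pk\in RH_p$ with constant $K$, where $p\le2$, and that $C_1(p,K)\delta\le1$. Choose $s$ for $f_Q$ by Lemma~\ref{lem:height}(a). Then Lemma~\ref{lem:pert} gives
\[
\Big(\fint_Q|\DN_{\tilde A}f_Q|^p\Big)^{1/p}\le\frac{\|\DN_{A^s}f_Q\|_2}{|Q|^{1/2}}+\frac{\|\nabla f_Q\|_p}{|Q|^{1/p}}\le C(n,\Lambda).
\]
So the $RH_p$ constant is in fact at most some $K_0$ that does not depend on $p$ or $K$.

By Theorem~\ref{thm:rec}, $\pk\in RH_{p_0}$ for some $p_0\in(1,2)$, with $p_0$ and the constant independent of $k_0$. After enlarging $K_0$, we may assume that this constant is at most $K_0$. Gehring's lemma provides $\varepsilon>0$ and $K_1$ such that, for $p\in[p_0,2]$, $RH_p$ with constant $K_0$ implies $RH_{p+\varepsilon}$ with constant $K_1$.

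Let $p_j:=\min(p_0+j\varepsilon,2)$. Take $k_0$ so large that $C_1(p_j,K_1)\delta\le1$ for these finitely many exponents. By induction on $j$, we have $\pk\in RH_{p_j}$ with constant $K_0$. Hence $\Dir_2$ is solvable for $\tilde A$, and by Theorem~\ref{thm:rec} so is $\Reg_2$.

\textbf{Step 2: the Neumann problem for $\tilde A$.} We have
\[
\langle(\DN_{A^s}-\DN_{\tilde A})f,f'\rangle=\int_\Omega(A^s-\tilde A)\nabla u_f^{A^s}\cdot\nabla u_{f'}^{\tilde A}.
\]
Together with \eqref{eq:smallpert}, Lemma~\ref{lem:pert} and density, this gives, for $f\in\dot H^{1/2}\cap\dot H^1$,
\[
\|(\DN_{A^s}-\DN_{\tilde A})f\|_{\dot H^{-1/2}}\lesssim\delta\|f\|_{\dot H^{1/2}},\qquad
\|(\DN_{A^s}-\DN_{\tilde A})f\|_2\lesssim\delta\|\nabla f\|_2.
\]
Given $g_0\in L^2\cap\dot H^{-1/2}$, choose $s$ by Lemma~\ref{lem:height}(b), and put $f_0:=\DN_{A^s}^{-1}g_0$ and $g_1:=g_0-\DN_{\tilde A}f_0$. We now fix $k_0$ so large that, in addition, $g_1$ always has at most half the norm of $g_0$, both in $L^2$ and in $\dot H^{-1/2}$. Iterating, we get $\DN_{\tilde A}^{-1}g_0=\sum_jf_j$ in $\dot H^{1/2}$, with $\sum_j\|\nabla f_j\|_2\le2C_0\|g_0\|_2$. Combined with $\Reg_2$, this proves $\Neu_2$ for $\tilde A$.

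\textbf{Step 3: large scales for $A$.} Let $u=u_f^A$, and let $\tilde u$ be the solution for $\tilde A$ with the same Dirichlet data, or with the same conormal derivative. Since $A=\tilde A$ for $t>r_0$, the energy estimate gives
\[
\int_{t<r_0}|\nabla u|^2\lesssim\int_{t<r_0}|\nabla\tilde u|^2\lesssim r_0\|\NT(\nabla\tilde u)\|_2^2.
\]
By Steps 1 and 2, we arrive at the large-scale Rellich estimates
\begin{equation}\label{eq:rellich}
\int_{t<1}|\nabla u_f^A|^2\lesssim\min\big(\|\nabla f\|_2^2,\ \|\DN_Af\|_2^2\big),\qquad f\in\dot H^{1/2}.
\end{equation}
Up to this point \eqref{cond:small} has not been used.

\textbf{Step 4: small scales.} Let $A^\flat:=A$ for $t<r_1$ and $A^\flat:=A_0$ for $t>r_1$. By \eqref{cond:small}, the Carleson norm of $X\mapsto\|A^\flat-A_0\|_{L^\infty(B(X,t/2))}$ tends to $0$ with $r_1$. The problems $\Dir_2$, $\Reg_2$ and $\Neu_2$ are solvable for real symmetric $t$-independent matrices \cite{JK,KP93}, and they remain so under perturbations that are small in this norm (\cite{Dah,KP95}; see \cite{AA} for the half space). We fix $r_1\le1$ such that they are solvable for $A^\flat$.

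By Proposition~\ref{prop:measure}(a) and (c), the density $\pk$ of $A$ then satisfies the $RH_2$ inequality on cubes of side at most $r_1/4$. We split a larger cube $Q$ into equal cubes $Q'$ of side between $r_1/8$ and $r_1/4$. Using \eqref{eq:compare}, the inequalities of Harnack and Poincar\'e, and \eqref{eq:rellich}, we obtain
\[
\frac{\int_Q\pk^2}{(\fint_Q\pk)^2}\lesssim\sum_{Q'}|Q'|\frac{u_{f_Q}(X_{Q'})^2}{\ell(Q')^2}\lesssim\frac1{r_1}\int_{t<1}|\nabla u_{f_Q}|^2\lesssim|Q|.
\]
This proves $\Dir^L_2$, and Theorem~\ref{thm:rec} gives $\Reg^L_2$.

Finally, let $f\in\dot H^{1/2}$ with $g:=\DN_Af\in L^2$. Write $f=f_1+f_2$, where $\hat f_1=1_{|\zeta|\le1}\hat f$. The trace inequality on the strip $0<t<1$ and \eqref{eq:rellich} give
\[
\|\nabla f_1\|_2+\|f_2\|_{\dot H^{1/2}}\lesssim\|g\|_2.
\]
By $\Reg^L_2$ and \eqref{eq:trace}, $\|\DN_Af_2\|_2=\|g-\DN_Af_1\|_2\lesssim\|g\|_2$.

The function $w:=u_{f_2}^A-u_{f_2}^{A^\flat}$ solves $Lw=\Div E$, where $E:=(A-A^\flat)\nabla u_{f_2}^{A^\flat}$ vanishes for $t<r_1$. Thus \eqref{eq:trace} and Proposition~\ref{prop:poisson} give
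\[
\|(\DN_A-\DN_{A^\flat})f_2\|_2\lesssim\|\Ar E\|_2\lesssim r_1^{-1/2}\|E\|_{L^2(\Omega)}\lesssim\|f_2\|_{\dot H^{1/2}}\lesssim\|g\|_2.
\]
Now $\Neu_2$ for $A^\flat$ yields $\|\nabla f_2\|_2\lesssim\|g\|_2$. So $\|\nabla f\|_2\lesssim\|g\|_2$, and $\Neu^L_2$ follows from $\Reg^L_2$. \qed

\appendix
\section{Sharpness (Proof of Theorem~\ref{thm:sharp})}

As in \cite{CFK,FJK}, we pull back the Laplacian by quasiconformal maps whose boundary derivatives resemble Riesz products. Here the construction runs towards large scales, and its pieces are repeated periodically. We work in the variable $z=x_1+it$. If $n\ge2$, we extend the matrix by the identity in the other variables.

\textbf{Step 1: the maps.} After decreasing $\rho_0$, we may assume that $\rho_0(r)\to0$. Let $c_0>0$ be a small absolute constant. For $j\ge1$ let $\varepsilon_j$ be the largest power of $\frac12$ that is at most $c_0\rho_0(2\pi4^j)$. Then $\sum\varepsilon_j^2=\infty$. Let $0=J_0<J_1<\dots$ be such that $\{J_{m-1}<j\le J_m\}$ are the maximal blocks on which $\varepsilon_j$ is constant, and call this constant $\alpha_m$. Thus $\alpha_{m+1}\le\alpha_m/2$. Put $P_m:=2\pi4^{J_m}$.

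Fix $\chi\in C_c^\infty((-2,2))$ with $\chi=1$ on $[-1,1]$. For real phases $s_j$, to be chosen later, define
\[
\Psi_j(z):=z+\varepsilon_j4^j\chi(4^{-j}t)\sin(4^{-j}z+s_j).
\]
Since $|D\Psi_j-I|\le C\varepsilon_j$, this is a diffeomorphism of the plane. It preserves the upper half plane and the strip $\{|t|<2\cdot4^j\}$, it is the identity outside this strip, and it is holomorphic for $|t|<4^j$.

Follow a point under $\Psi_{J_m}\circ\dots\circ\Psi_{J_{m-1}+1}$. The maps act as the identity until the first index $j$ for which the point lies in $\{|t|<2\cdot4^j\}$. Since $2\cdot4^j<4^{j+1}$, all later maps are holomorphic along its orbit. So at most one factor fails to be conformal, and the composition is $(1+C\alpha_m)$-quasiconformal. It is the identity for $|t|\ge2\cdot4^{J_m}$. Let $\Xi_m$ be the diffeomorphism that agrees with it on $\Pi_m:=\{|t|<P_m/2\}$ and commutes with $z\mapsto z+iP_m$.

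\textbf{Step 2: the matrix.} Let $Z_0$ be the identity, and set
\[
Z_m:=\Xi_m\circ Z_{m-1},\qquad A^{(m)}:=\det(DZ_m)\,(DZ_m)^{-1}(DZ_m)^{-T}.
\]
The map $Z_m$ commutes with translations by $P_m\mathbb{Z}^2$, so $A^{(m)}$ is $P_m$-periodic. By Step 1 and the chain rule,
\[
(1-C\alpha_m)A^{(m-1)}\le A^{(m)}\le(1+C\alpha_m)A^{(m-1)}.
\]
Hence $A^{(m)}$ converges to a symmetric elliptic matrix $A$, and $\|A-A^{(m)}\|_\infty\le C\alpha_{m+1}$.

The map $Z_m$ preserves $\Pi_m$, and $\Xi_{m+1}$ is holomorphic there because $\pi<4$. So $A=A^{(m)}$ on $\Pi_m$. In particular $A$ is smooth, and $A=I$ for $|t|\le1$. If $P_m\le r<P_{m+1}$, or if $m=0$ and $1\le r<P_1$, then every interval of length $r$ contains a period of $A^{(m)}$. Therefore
\[
\rho(r)\le2\|A-A^{(m)}\|_\infty\le Cc_0\rho_0(P_{m+1})\le\rho_0(r).
\]

\textbf{Step 3: the phases.} On the real line let $h_0(x):=x$ and $h_j:=\Psi_j\circ h_{j-1}$, so that $Z_m=h_{J_m}$ there. The function $h_j'$ has period $2\pi4^j$, and
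\[
\log h_j'=\log h_{j-1}'+\log\big(1+\varepsilon_j\cos(4^{-j}h_{j-1}+s_j)\big).
\]
The mean of the last term over $s_j\in[0,2\pi]$ equals $\log\frac{1+(1-\varepsilon_j^2)^{1/2}}2\le-\varepsilon_j^2/4$. By Fubini's theorem we can choose the $s_j$ inductively so that its mean over $x$ is at most $-\varepsilon_j^2/4$. Then
\begin{equation}\label{eq:mean}
\fint_0^{P_m}\log h_{J_m}'\,dx\le-\frac14\sum_{j\le J_m}\varepsilon_j^2\longrightarrow-\infty.
\end{equation}

\textbf{Step 4: failure of solvability.} Suppose that $\Dir_p$ is solvable for some $p$. Then $\pk$ is an $A_\infty$ weight, so $\fint_Q\log(\pk/\fint_Q\pk)\ge-C$ for all $Q$.

The function $w:=\operatorname{Im}Z_m$ is a positive solution for $A^{(m)}$ in $\Omega$, and hence for $A$ in $\{0<t<P_m/2\}$. It vanishes at $t=0$ and equals $P_m/2$ at $t=P_m/2$. The Cauchy--Riemann equations give $\partial_tw(x,0)=h_{J_m}'(x_1)$.

Let $\ell(Q)=P_m/8$. By Harnack's inequality, $w(X_Q)\approx\ell(Q)$. Proposition~\ref{prop:measure}(c) then gives $\pk/\fint_Q\pk\approx h_{J_m}'$ on $Q$, uniformly in $m$. Hence $\fint_Q\log h_{J_m}'\ge-C$ for every such $Q$. Averaging over the position of $Q$ contradicts \eqref{eq:mean}. So no $\Dir_p$ is solvable. Since $\Reg_p$ implies $\Dir_{p'}$ for symmetric matrices \cite{KP93}, no $\Reg_p$ is solvable either. \qed

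\end{document}
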